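\documentclass[aps,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\cY}{{\cal Y}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cG}{{\cal G}}

\begin{document}

\title{Supersymmetry versus Compositeness: how heavy can the second Higgs doublet be?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
The Composite 2-Higgs Doublet Model based on $SO(6)\to SO(4)\times SO(2)$ has so far been compared with Supersymmetry through scans of a truncated Higgs potential. We derive its one-loop Higgs masses in closed form, to all orders in $v/f$ and in the elementary--composite mixings, for any number of top quark partners. The masses obey a sum rule which, under a mild condition on the CP-even mixing, turns a deviation in the $hVV$ coupling into the upper limit $m_A\lesssim m_h/(\sin2\beta\sqrt{1-\kappa_V^2})$. We give the corrections to this limit explicitly and prove that its coefficient is optimal. The measurements that can rule out minimal Supersymmetry can therefore rule out the composite alternative too. We also obtain the exact $H^\pm$--$A$ splitting and a lower limit on the top partner scale.
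\end{abstract}

\maketitle

{\it Introduction} --
A second Higgs doublet appears in the Minimal Supersymmetric Standard Model (MSSM) and in the Composite 2-Higgs Doublet Model (C2HDM) of Ref.~\cite{Mrazek}, where both doublets are pseudo Nambu-Goldstone bosons with decay constant $f$. De Curtis, Delle Rose, Moretti and Yagyu \cite{Letter} compared the two theories by scanning a C2HDM with two multiplets of fermionic resonances. They found $m_A^2\simeq c\,(1+\tan^2\beta)f^2$ with $c\sim0.05$, and an $hVV$ coupling modifier $\kappa_V$ that tends to 1 much more slowly than in the MSSM. They concluded that a deviation in $\kappa_V$, with no new Higgs boson below about 400 GeV, could exclude the MSSM and still be explained by the C2HDM.

The model has since been studied in detail \cite{Concrete} and extended to CP violation \cite{CPV} and to general two-multiplet fermion sectors \cite{DiHiggs}. It now serves as a collider benchmark \cite{Bench}. These analyses expand the potential to fourth order in the fields and sample the parameter space, so they cannot establish which spectra are impossible. Perturbative unitarity does give upper limits on the heavy masses in elementary \cite{KY} and composite \cite{Unitarity} 2HDMs. However, it makes no use of the radiative origin of the potential, and the $W_LW_L$ amplitude limits only the product of $m_H$ and the sine of the CP-even mixing angle.

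Here we compute the spectrum without expanding the potential. Our main result, Eq.~(\ref{ceilA}), is an optimal upper limit on $m_A$ in terms of $m_h$, $\kappa_V$ and $\tan\beta$. Two earlier ideas lie behind it. One is the use of positivity to bound $m_h$ in single-doublet composite models \cite{Light}. The other is the leading-order link between the off-diagonal mass term and the quartic couplings of the C2HDM \cite{Concrete}. As in Ref.~\cite{Letter}, we assume CP conservation, keep top and electroweak gauge loops, and take the masses to be the curvatures of the one-loop potential. The word ``exact'' always refers to this setting.

\medskip
{\it Explicit Model} --
The Goldstone fields describe an oriented plane in $\mathbb R^6$ with orthonormal basis ${\bf a},{\bf b}$. We set $\Sigma={\bf a}{\bf b}^T-{\bf b}{\bf a}^T$, so that $P=-\Sigma^2$ projects onto the plane. The kinetic term is $\frac{f^2}{2}(|(1-P)\partial{\bf a}|^2+|(1-P)\partial{\bf b}|^2)$. A neutral CP-conserving vacuum is
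\begin{equation}
{\bf a}=\sqrt\xi\,e_4+n\,(c_\beta e_5+s_\beta e_6),\qquad {\bf b}=-s_\beta e_5+c_\beta e_6 ,
\label{vac}
\end{equation}
where $\xi=v^2/f^2$, $v=246$ GeV, $n=\sqrt{1-\xi}$, $s_\beta=\sin\beta$ and $c_\beta=\cos\beta$. We take $0<\beta<\pi/2$ and $0<\xi\le1/2$, and write $\tau=\xi/(1-\xi)$.

The canonical CP-even fields are $h_1'=f\,\delta(\arcsin\sqrt\xi)$ and $h_2'=v\,\delta\beta$. The light state is $h=h_1'\cos\theta+h_2'\sin\theta$ with $\cos\theta\ge0$, and its $\sigma$-model coupling to $W$ and $Z$ is $\kappa_V=n\cos\theta$. The remaining physical fields are the rotations
\begin{equation}
{\bf b}\to{\bf b}\cos\alpha+e_i\sin\alpha ,
\label{tilt}
\end{equation}
with $f\alpha$ equal to $A$ for $i=3$ and to a real component of $H^\pm$ for $i=1$. Two useful invariants are
\begin{equation}
x=\sum_{i=1}^4P_{ii},\qquad y=1-P_{55},
\end{equation}
which equal $\xi$ and $\xi c_\beta^2$ in the vacuum.

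The quarks $q_L$ and $t_R$ are embedded in the ${\bf 6}$ of $SO(6)$, with $t_R$ along $e_5$. They mix with $N$ sextets $\Psi$ through
\begin{equation}
{\cal L}\supset\bar q_L\Delta_L\Psi_R+\bar t_R\Delta_R\Psi_L-\bar\Psi_L(M_\Psi+Y_1\Sigma+Y_2\Sigma^2)\Psi_R+{\rm h.c.},
\end{equation}
with real parameters \cite{Letter}. The resonance mass matrix is $\cM_4=M_\Psi$ orthogonally to the plane, and $\cM_2=M_\Psi-Y_2+iY_1$ or its conjugate within it. At Euclidean momentum squared $z$, integrating out $\Psi$ gives the positive form factors
\begin{equation}
\Pi_j^q=1+\Delta_L^T(z+\cM_j^\dagger\cM_j)^{-1}\Delta_L,\qquad
\Pi_j^t=1+\Delta_R^T(z+\cM_j\cM_j^\dagger)^{-1}\Delta_R\qquad(j=2,4),
\end{equation}
and two real chirality-flipping form factors $\mu_{1,2}(z)$. Let $\hat{\bf a}$ denote the complex doublet formed from the first four components of ${\bf a}$, with upper entry $a_4+ia_3$, and likewise for other vectors. The kinetic terms of $q_L$ and $t_R$ and their mass mixing are
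\begin{equation}
{\bf K}=\Pi_4^q+\tfrac12(\Pi_2^q-\Pi_4^q)(\hat{\bf a}\hat{\bf a}^\dagger+\hat{\bf b}\hat{\bf b}^\dagger),\quad
\Pi_R=\Pi_2^t+(\Pi_4^t-\Pi_2^t)\,y,\quad
{\bf Y}=\mu_2\widehat{Pe_5}-\mu_1\widehat{\Sigma e_5}.
\end{equation}
The fermionic potential is then
\begin{equation}
V_F=-\frac3{8\pi^2}\int_0^\infty z\,dz\,\log\left[\det{\bf K}\,\big(z\Pi_R+{\bf Y}^\dagger{\bf K}^{-1}{\bf Y}\big)\right].
\label{VF}
\end{equation}
We require its field dependence to be ultraviolet finite, i.e.\ $\Pi_2^{q,t}-\Pi_4^{q,t}={\cal O}(z^{-3})$. On the configurations (\ref{vac}) the argument of the logarithm is $\Pi_4^qF$, where
\begin{equation}
F=z\Pi_L\Pi_R+\cY^2,\qquad
\Pi_L=\Pi_4^q+\tfrac12(\Pi_2^q-\Pi_4^q)\,x,\qquad
\cY=\mu_1\sqrt{x-y}+\mu_2\sqrt{y(1-x)} .
\label{F}
\end{equation}
All masses will be expressed through the following functions of $z$, evaluated in the vacuum:
\begin{equation}
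w=\frac{\cY^2}{F},\qquad l=x\,\partial_x\log\Pi_L,\qquad r=y\,\partial_y\log\Pi_R,\qquad
\phi=\frac{\mu_2\sqrt{y(1-x)}}{\cY},\qquad \psi=1-\phi .
\end{equation}
Here $0\le w\le1$, and $w\simeq m_t^2/(z+m_t^2)$ below the resonances. The fraction $\phi$ can have any sign and size, and $w\phi^2$ stays finite at zeros of $\cY$. The identities $l=1-\Pi_4^q/\Pi_L$ and $r=1-\Pi_2^t/\Pi_R$ give $|l|,|r|\le1$.

We call a model Left-Right (LR) if
\begin{equation}
\cM_j=\begin{pmatrix}M_a&m_j\,pq^T\\0&M_b\end{pmatrix},
\end{equation}
with $\Delta_L$ supported on the first block and $\Delta_R$ on the second. The real blocks $M_{a,b}$ have arbitrary size, and $p,q$ are real unit vectors. For $N=2$ this is the construction of Ref.~\cite{4dchm} adopted in Refs.~\cite{Letter,Concrete}.\footnote{We follow Ref.~\cite{Concrete} in setting $Y_2^{11}=0$. Eq.~(8) of Ref.~\cite{Letter} has $Y_2^{11}=M_\Psi^{11}$, which would leave massless singlet resonances.} Every LR model is finite and satisfies
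\begin{equation}
l\,r\le0\qquad\text{for all }z.
\label{sign}
\end{equation}
To see this, note that the first diagonal block of $(z+\cM_j^\dagger\cM_j)^{-1}$ is the inverse of
\begin{equation}
z+M_a^TM_a-\frac{|m_j|^2\gamma}{1+|m_j|^2\gamma}\,M_a^Tpp^TM_a,\qquad \gamma=q^T(z+M_b^TM_b)^{-1}q>0 .
\end{equation}
Hence $\Pi^q_j$ is a non-decreasing function of $|m_j|^2$, on which it depends only at order $z^{-3}$. Exchanging the blocks shows the same for $\Pi_j^t$. The differences $\Pi_2^q-\Pi_4^q$ and $\Pi_2^t-\Pi_4^t$ thus never have opposite signs, which is Eq.~(\ref{sign}).

The gauge potential is $V_G=\frac3{32\pi^2}\int z\,dz\log\det Q$, where $Q$ is the quadratic form
\begin{equation}
Q=\Pi_WW^aW^a+\Pi_BB^2+\Pi_1\left[|T{\bf a}|^2+|T{\bf b}|^2-2({\bf a}\cdot T{\bf b})^2\right]
\label{Q}
\end{equation}
and $T$ is the real antisymmetric matrix representing $W^aT_L^a+BT_R^3$. In the 2-site model \cite{Letter,Concrete}, with vector resonances of masses $m_\rho<m_a$,
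\begin{equation}
\Pi_1=\frac{f^2m_\rho^2m_a^2}{(z+m_\rho^2)(z+m_a^2)},\qquad
\Pi_{W,B}=z\left[c_0+\frac{c_1m_\rho^2}{z+m_\rho^2}\right].
\label{gff}
\end{equation}
The constants $c_{0,1}$ are non-negative and add up to $g^{-2}$ for $W$ and to $g'^{-2}$ for $B$. On the configurations (\ref{vac}), $\det Q\propto(4\Pi_W+x\Pi_1)^2(4\Pi_Z+x\Pi_1)$ with $\Pi_Z^{-1}=\Pi_W^{-1}+\Pi_B^{-1}$. We set $w_V=\xi\Pi_1/(4\Pi_V+\xi\Pi_1)$ for $V=W,Z$.

Finally, we introduce
\begin{equation}
\av{X}=\frac3{2\pi^2v^2}\int_0^\infty z\,dz\,X(z),\qquad
\delta_t=\av w,\qquad M^2=\frac{2\av{w\phi\psi}}{s_{2\beta}^2},\qquad \cG=\tfrac14\av{2w_W^2+w_Z^2}.
\end{equation}
Writing $\delta_t=3m_t^2\Lambda_t^2/(2\pi^2v^2)$ defines the scale $\Lambda_t$ at which the partners cut off the top loop, and $\delta_t/m_h^2$ is the usual measure of the tuning caused by that loop. The term $\cG$ is small. Eq.~(\ref{gff}) implies both $w_V\le m_V^2/(z+m_V^2)$ and $w_V\le m_V^2m_a^2/z^2$. Using the first for $z<m_a^2$ and the second for $z>m_a^2$, we get for $m_a\ge m_Z$
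\begin{equation}
\cG\le\frac3{8\pi^2v^2}\left[2m_W^4\log\Big(1+\frac{m_a^2}{m_W^2}\Big)+m_Z^4\log\Big(1+\frac{m_a^2}{m_Z^2}\Big)\right].
\end{equation}
The combination $\hat m_h^2\equiv m_h^2+\kappa_V^2\cG$ is therefore below $(130~{\rm GeV})^2$ for $m_h=125$ GeV and $m_a\le30$ TeV. This covers the whole range scanned in Ref.~\cite{Letter}.

\medskip
{\it Results} --
From now on Eq.~(\ref{vac}) is a local minimum of $V=V_F+V_G$. The number $N$ is arbitrary, and the LR structure is assumed only where stated.

\medskip\noindent
\underline{1. Higgs Boson Masses in Closed Form} --
Define
\begin{gather}
\chi=\kappa_V-\tan\beta\sin\theta,\qquad \zeta=\psi\cot\beta-\phi\tan\beta,\qquad
\rho=(1-\kappa_V^2)s_{2\beta}^2+(c_{2\beta}\sin\theta+\tau s_\beta c_\beta\kappa_V)^2,\\
L=(1-w)\kappa_Vl,\qquad R=(1-w)\chi r,\qquad G=w\left[\kappa_V(1-\tau\phi)+\zeta\sin\theta\right],\\
\cP=(L+R+G)^2-\frac{2LR}{1-w}.
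\end{gather}
The neutral masses satisfy the exact relations
\begin{align}
\hat m_h^2&=\rho M^2+2\tau\kappa_V\chi\av{w\phi^2}+\av\cP,\label{mh}\\
m_H^2\cos^2\theta+m_h^2\sin^2\theta&=M^2+\av{\left[w\zeta-(1-w)\,r\tan\beta\right]^2},\label{mH}\\
m_A^2&=\frac2{s_{2\beta}^2}\av{w\,(\psi-\tau s_\beta^2\phi)(\phi+\xi c_\beta^2\psi)}-\frac\xi4\av{w_Z}.\label{mA}
\end{align}

To prove Eq.~(\ref{mh}), we use the freedom to compute second derivatives at a stationary point in any coordinates. We choose $x$ and $y$, in which $\Pi_L$ and $\Pi_R$ are linear. Let $D$ be the constant vector field in these coordinates that equals $(v/2)\,\partial/\partial h$ in the vacuum, so that $m_h^2=4D^2V/v^2$. From $x=\xi$ and $y=\xi c_\beta^2$ we find
\begin{equation}
D\log x=\kappa_V,\quad D\log y=\chi,\quad D\log(x-y)=\kappa_V+\cot\beta\sin\theta,\quad D\log(1-x)=-\tau\kappa_V .
\label{dlog}
\end{equation}
The gauge loop contributes $-\kappa_V^2\cG$ to $m_h^2$, and so
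\begin{equation}
\hat m_h^2=\av{(D\log F)^2-D^2F/F}.
\label{start}
\end{equation}
Eq.~(\ref{dlog}) gives $D\log F=L+R+G$ and $zD^2(\Pi_L\Pi_R)/F=2LR/(1-w)$. These two terms make up $\cP$.

It remains to differentiate
\begin{equation}
\cY^2=\mu_1^2(x-y)+\mu_2^2\,y(1-x)+2\mu_1\mu_2\sqrt{y(1-x)(x-y)} .
\end{equation}
For three linear functions $p_i$ with $k_i=D\log p_i$, one has
\begin{equation}
\frac{D^2\sqrt{p_1p_2p_3}}{\sqrt{p_1p_2p_3}}=-\tfrac14\left[(k_3-k_1-k_2)^2-4k_1k_2\right].
\end{equation}
Taking $(p_1,p_2,p_3)=(y,1-x,x-y)$ yields
\begin{equation}
-\frac{D^2\cY^2}{\cY^2}=2\tau\kappa_V\chi\,\phi^2+\frac{\phi\psi}2\left[\Big(\frac{\sin\theta}{s_\beta c_\beta}+\tau\kappa_V\Big)^2+4\tau\kappa_V\chi\right].
\label{DY}
\end{equation}
We multiply the square bracket by $s_\beta^2c_\beta^2$ and complete the square:
\begin{align}
&\sin^2\theta+2\tau s_\beta c_\beta c_{2\beta}\kappa_V\sin\theta+\tau^2s_\beta^2c_\beta^2\kappa_V^2+\tau s_{2\beta}^2\kappa_V^2\nonumber\\
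&\qquad=(c_{2\beta}\sin\theta+\tau s_\beta c_\beta\kappa_V)^2+s_{2\beta}^2(\sin^2\theta+\tau\kappa_V^2).
\end{align}
This equals $\rho$, because $\sin^2\theta+\tau\kappa_V^2=1-\kappa_V^2$. Inserting Eq.~(\ref{DY}) in Eq.~(\ref{start}) proves Eq.~(\ref{mh}).

We have not used the fact that $h$ is an eigenstate. The calculation therefore gives the curvature in every CP-even direction, and hence the full mass matrix. The direction $\theta=\pi/2$ has $\kappa_V=0$ and $\rho=1$, and gives Eq.~(\ref{mH}).

For Eq.~(\ref{mA}) we apply the rotation (\ref{tilt}) with $i=3$. To order $\alpha^2$ it shifts $x$ by $\alpha^2$ and $y$ by $s_\beta^2\alpha^2$. The upper entry of ${\bf Y}$ becomes
\begin{equation}
\cY\left[1-\tfrac12\psi\alpha^2+i\alpha\zeta_A/\sqrt\xi\right],\qquad \zeta_A=n\psi\cot\beta-\frac\phi n\tan\beta .
\label{YA}
\end{equation}
We compare this with the configuration (\ref{vac}) that has the same shifted $x$ and $y$. By stationarity, the energy of the latter differs from that of the vacuum only at order $\alpha^4$. The two configurations have the same ${\bf K}$ and $\Pi_R$. Their values of $\log|{\bf Y}|^2$ differ by $\alpha^2/\xi$ times
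\begin{equation}
\zeta_A^2-\xi\psi-\psi\cot^2\beta-\phi(\tan^2\beta-\tau)=-\frac{(\psi-\tau s_\beta^2\phi)(\phi+\xi c_\beta^2\psi)}{s_\beta^2c_\beta^2}.
\end{equation}
The equality is checked by using $\phi+\psi=1$ to make the left side homogeneous and comparing the coefficients of $\psi^2$, $\phi\psi$ and $\phi^2$. Multiplying by $w$ and integrating as in Eq.~(\ref{VF}) gives the first term of Eq.~(\ref{mA}).

Under the same rotations, the square bracket in Eq.~(\ref{Q}) becomes
\begin{equation}
\frac x4\left[W_1^2+W_2^2+(W_3-B)^2\right]+\frac{\alpha^2}4\times
\begin{cases}-2\xi(W_3-B)^2,& i=3,\\ 4W_3B-2\xi W_1^2,& i=1.\end{cases}
\label{Qa}
\end{equation}
The first part is common to the comparison configuration. The propagator of $W_3-B$ is $4w_Z/(\xi\Pi_1)$, so the second part gives $-\xi\av{w_Z}/4$ for $i=3$. This completes the proof.

\medskip\noindent
\underline{2. A Limit to Delayed Decoupling} --
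Assume that the CP-even mixing obeys
\begin{equation}
\chi\ge0,\qquad\text{i.e.}\qquad \tan\beta\tan\theta\le\sqrt{1-\xi}.
\label{hyp}
\end{equation}
This is automatic if $\kappa_V\ge\sin\beta$, since then $|\sin\theta|\le c_\beta$. Under this assumption, {\it every LR model satisfies}
\begin{equation}
\boxed{\;m_A^2\le\frac{\hat m_h^2}{(1-\kappa_V^2)\sin^22\beta}+\frac{\xi\,\delta_t}{2\sin^2\beta}\;}
\label{ceilA}
\end{equation}
{\it and neither coefficient can be lowered.}

To prove the inequality, note that Eqs.~(\ref{sign}) and (\ref{hyp}) give $LR\le0$ and hence $\cP\ge0$. The last two terms of the sum rule (\ref{mh}) are then non-negative, so
\begin{equation}
M^2\le\frac{\hat m_h^2-\av\cP}{\rho}\le\frac{\hat m_h^2}{(1-\kappa_V^2)s_{2\beta}^2}.
\label{M}
\end{equation}
Next we substitute $\psi^2=1-2\phi\psi-\phi^2$ in Eq.~(\ref{mA}):
\begin{equation}
m_A^2=(1-2\xi c_\beta^2-\tau\xi s_\beta^2c_\beta^2)M^2+\frac{\xi\delta_t}{2s_\beta^2}-\frac{2(\xi c_\beta^2+\tau s_\beta^2)}{s_{2\beta}^2}\av{w\phi^2}-\frac\xi4\av{w_Z}.
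\end{equation}
For $\xi\le1/2$ the coefficient of $M^2$ lies between 0 and 1, and the last two terms are non-positive. Together with Eq.~(\ref{M}), this proves Eq.~(\ref{ceilA}).

{\it Beyond LR models.} For any finite fermion sector, including those of Ref.~\cite{DiHiggs}, Eq.~(\ref{ceilA}) holds with $\hat m_h^2$ replaced by $\hat m_h^2+{\cal T}$, where
\begin{equation}
{\cal T}=\av{\min\left\{2\kappa_V\chi,\ \frac{G^2}{1-2w}\right\}}
\end{equation}
and the second entry is omitted where $w\ge1/2$. Indeed, $|l|,|r|\le1$ gives $\cP\ge-2\kappa_V\chi$. For $w<1/2$ we may instead use $2LR\le(L+R)^2/2$ and minimise over $L+R$, which gives $\cP\ge-G^2/(1-2w)$. Thus $\av\cP\ge-{\cal T}$, and the proof goes through as before. When $G/w$ is of order one, ${\cal T}$ has the size of the ordinary top logarithm, $3m_t^4\log(\Lambda_t^2/m_t^2)/(2\pi^2v^2)$.

{\it The heavy scalar.} The last term of Eq.~(\ref{ceilA}) matters only in strongly tuned models, and the corresponding limit on $m_H$ does not contain it. Let $\chi>0$ and $\eta=\tan\beta/\chi$, and suppose $\rho\eta^2<1$. (For $\theta=0$, $\rho\eta^2\simeq4\xi s_\beta^4$.) Then LR models satisfy
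\begin{equation}
m_H^2\cos^2\theta\le\frac{\hat m_h^2}{(1-\kappa_V^2)\sin^22\beta}+\frac{{\cal T}_H}{1-\rho\eta^2},\qquad
{\cal T}_H=\av{(w|\zeta|+\eta|G|)^2}.
\label{ceilH}
\end{equation}
The integrand of ${\cal T}_H$ is quadratic in $w$, so for bounded $\phi$ this correction is again a top logarithm.

For the proof, $LR\le0$ gives
\begin{equation}
\cP\ge(L+R+G)^2-2LR=(L+G)^2+R^2+2RG=(R+G)^2+L^2+2LG .
\end{equation}
If $RG\ge0$, then $\cP\ge R^2$. If $RG<0$, then $LG\ge0$ and $\cP\ge(R+G)^2$. In both cases $|R|\le\sqrt\cP+|G|$. The triangle and Cauchy--Schwarz inequalities now bound the last term of Eq.~(\ref{mH}) by
\begin{equation}
\left(\eta\sqrt{\av\cP}+\sqrt{{\cal T}_H}\right)^2\le\frac{\av\cP}\rho+\frac{{\cal T}_H}{1-\rho\eta^2}.
\end{equation}
Adding the first inequality of Eq.~(\ref{M}) cancels $\av\cP$ and gives Eq.~(\ref{ceilH}).

{\it Optimality.} Take the $N=2$ LR model with the gauge couplings switched off. In units where $M_a=M_b=1$, choose
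\begin{equation}
m_2=\sqrt{m_4^2-\epsilon}\;e^{i\omega},\qquad \Delta_{L,R}^2=\epsilon\,\lambda_{L,R},\qquad d=(z+1)^2+z\,m_4^2 .
\end{equation}
Inverting the $2\times2$ matrices gives, at leading order in $\epsilon$ and up to sign conventions for $\mu_{1,2}$,
\begin{equation}
\Pi_2^{q,t}-\Pi_4^{q,t}=-\epsilon^2\lambda_{L,R}\frac{z+1}{d^2},\qquad
(\mu_1,\mu_2)=\epsilon\sqrt{\frac{\lambda_L\lambda_R}2}\,\frac{m_4}{d}\,(\sin\omega,\,1-\cos\omega).
\end{equation}
Thus $\phi$ becomes independent of $z$, and it can be given any value by choosing $\omega$. Up to a constant, $V/\epsilon^2$ and its first two derivatives tend to those of
\begin{equation}
J\left(\tfrac12\lambda_Lx-\lambda_Ry\right)-\lambda_L\lambda_R\,\cY_0^2(x,y),
\end{equation}
where $J>0$ and $\cY_0$ has the form of $\cY$ in Eq.~(\ref{F}) with constant coefficients. The tadpole conditions read
\begin{equation}
\frac J{2\lambda_R}=\cY_0^2\left(\frac\psi{\xi s_\beta^2}-\frac\phi{1-\xi}\right),\qquad
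\frac J{\lambda_L}=\cY_0^2\left(\frac\psi{\xi s_\beta^2}-\frac\phi{\xi c_\beta^2}\right).
\end{equation}
For any $\xi,\beta$ and $0<\phi<c_\beta^2$, these have a non-degenerate solution with $\lambda_{L,R}>0$. By the implicit function theorem, it persists for small $\epsilon$.

Integrals quadratic in $w$, $l$ and $r$ are ${\cal O}(\epsilon^4\log\epsilon)$, whereas $\delta_t$ is of order $\epsilon^2$. In the limit, the masses therefore follow from Eqs.~(\ref{mh})--(\ref{mA}) with constant $\phi$ and with these integrals dropped. Eq.~(\ref{split}) below gives $m_{H^\pm}=m_A$. Now set $\phi=\sqrt\xi$ and let $\xi\to0$ at fixed $\beta$. Then $\theta={\cal O}(\xi)$ and, up to relative corrections of order $\sqrt\xi$,
\begin{equation}
m_A^2=m_H^2=M^2,\qquad m_h^2=\xi s_{2\beta}^2M^2,\qquad 1-\kappa_V^2=\xi,
\end{equation}
while $\xi\delta_t/M^2\to0$. These points are local minima that obey Eq.~(\ref{hyp}) and saturate the first term of Eqs.~(\ref{ceilA}) and (\ref{ceilH}). Letting instead $\phi\to0$ at fixed small $\xi$ gives $m_h^2/\delta_t\to0$ and $m_A^2\to\xi\delta_t/(2s_\beta^2)$, which saturates the second term of Eq.~(\ref{ceilA}).

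This proves optimality among bounds that do not use the value of $m_t$. The saturating points make the top logarithm in $\av\cP$ negligible, so at the physical top mass the largest attainable $m_A$ may be lower.

{\it Comparison with the MSSM.} Since $1-\kappa_V^2\ge\xi$, the first term of Eq.~(\ref{ceilA}) is at most $c\,(1+\tan^2\beta)f^2$ with
\begin{equation}
c=\frac{\hat m_h^2}{4v^2\sin^2\beta}<\frac{0.07}{\sin^2\beta}.
\end{equation}
The value $c\sim0.05$ of Ref.~\cite{Letter} is thus close to a maximum set by the Higgs mass, and adding resonances to an LR model cannot raise that maximum.

As an example, take $\kappa_V=0.98$ and a tuning $\delta_t\le100\,m_h^2$, which corresponds to $\Lambda_t\lesssim4.6$ TeV. Eq.~(\ref{ceilA}) requires
\begin{equation}
m_A<0.84,\ 1.40,\ 2.03~{\rm TeV}\qquad\text{for}\qquad\tan\beta=2,\ 4,\ 6 .
\end{equation}
Condition (\ref{hyp}) is automatic in the first two cases. In the MSSM, $1-\kappa_V^2$ falls as $m_A^{-4}$ \cite{Djouadi}, which is why a deviation with no state below about 400 GeV would disfavour it. The C2HDM can take over only up to the limit (\ref{ceilA}). A heavier pseudoscalar would speak against both theories.

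The angle $\beta$ is in principle measurable. The determinant of the charge-2/3 mass matrix is proportional to $\cY(0)$. By the low-energy theorem \cite{LET}, the gluon coupling of $h$ is then $\kappa_V(1-\tau\phi_0)+\zeta_0\sin\theta$, where the subscript means $z=0$. That of $H$ follows from $\theta\to\theta+\pi/2$. Once the $hVV$ and $HVV$ couplings have fixed $\xi$ and $\theta$, these two couplings determine $\phi_0$ and $\zeta_0$. The relation $\phi_0\tan^2\beta+\zeta_0\tan\beta=1-\phi_0$ then gives $|\tan\beta|$ up to a twofold ambiguity.

\medskip\noindent
\underline{3. The Charged Higgs Mass} --
For any finite fermion sector,
\begin{equation}
m_{H^\pm}^2-m_A^2=-\frac12\av{\frac{l\left[(1-w)\,l+w(1+\zeta_A^2)\right]}{1-l}}
+\frac\xi4\av{w_Z-w_W}+\frac18\av{\frac{\xi\Pi_1w_Z}{\Pi_W+\Pi_B}}.
\label{split}
\end{equation}
To derive it, we compare $i=1$ with $i=3$ in Eq.~(\ref{tilt}). The shift $\alpha^2l\,\Pi_L/\xi$ of ${\bf K}$ moves from the upper to the lower diagonal entry, whose vacuum value is $\Pi_4^q=(1-l)\Pi_L$. The term linear in $\alpha$ in Eq.~(\ref{YA}) also moves to the lower entry. The logarithm in Eq.~(\ref{VF}) therefore changes by
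\begin{equation}
\frac{\alpha^2}\xi\left[\frac l{1-l}-(1-w)\,l+w\zeta_A^2\frac l{1-l}\right],
\end{equation}
which gives the first term. The other two follow from the difference of the two cases in Eq.~(\ref{Qa}). There the propagator of $W_1$ is $4w_W/(\xi\Pi_1)$, and the $W_3$--$B$ propagator is $w_Z/(\Pi_W+\Pi_B)$.

Ref.~\cite{Letter} states that the fermion loops cancel in this splitting. Eq.~(\ref{split}) shows that the cancellation holds only if $l$ is neglected. At fourth order in the mixings there remains $-\av{l^2}/2$, as expected from the custodial breaking by $q_L$ \cite{Mrazek}. The same integral $\av{l^2}$ enters $m_h^2$ through $\cP$.

The gauge part is positive. With $m_a^2=2m_\rho^2=2g_\rho^2f^2$, as in Ref.~\cite{Letter}, its leading term in the electroweak couplings is
\begin{equation}
\frac{3g'^2\xi}{32\pi^2f^2}\int_0^\infty dz\,\Pi_1=\frac{3\log2}{16\pi^2}\,g'^2g_\rho^2v^2 .
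\end{equation}
This reaches the MSSM tree-level value $m_W^2$ at $g_\rho\simeq8$. A small $H^\pm$--$A$ splitting is thus a reliable sign of Compositeness only under assumptions on $g_\rho$ and on the mixings.

\medskip\noindent
\underline{4. Top Quark Partners} --
A heavy pseudoscalar requires a high cutoff of the top loop. For any finite fermion sector, and without assuming Eq.~(\ref{hyp}),
\begin{equation}
\Lambda_t\ge\frac{2\pi v}{\sqrt3\,m_t}\sqrt{1-\xi}\;m_A\sin2\beta .
\label{floor}
\end{equation}
Indeed, the two factors in Eq.~(\ref{mA}) obey
\begin{equation}
(1-\xi)(\psi-\tau s_\beta^2\phi)+(\phi+\xi c_\beta^2\psi)=1-\xi s_\beta^2 .
\end{equation}
Their product is therefore at most $1/[4(1-\xi)]$. This gives $m_A^2s_{2\beta}^2\le\delta_t/[2(1-\xi)]$, which is Eq.~(\ref{floor}). The prefactor $2\pi v/(\sqrt3m_t)$ is about 5. The limit concerns the scale $\Lambda_t$, and individual partners may be lighter.

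The familiar upper limit on $\Lambda_t$ is a special case of the sum rule. For $\phi\equiv1$ and $\theta=0$, Eq.~(\ref{mh}) gives $\hat m_h^2\ge2\xi\delta_t=3m_t^2\Lambda_t^2/(\pi^2f^2)$ in LR models. This is the light-partner bound of single-doublet models \cite{Light}, and it checks our normalisation.

\medskip
{\it Conclusions} --
We have obtained the one-loop Higgs spectrum of the CP-conserving $SO(6)\to SO(4)\times SO(2)$ C2HDM exactly, for any number of fermionic resonances. The main consequences are the following.
(i) Under condition (\ref{hyp}), a deviation in the $hVV$ coupling bounds $m_A$ from above, with an optimal coefficient in LR models and one further explicit correction in general ones. A similar limit holds for $m_H$ in LR models.
(ii) The scaling of $m_A$ with $f$ and $\tan\beta$ found in earlier scans lies close to this limit.
(iii) Fermion loops do contribute to the $H^\pm$--$A$ splitting, and gauge loops alone can reproduce its MSSM value.
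(iv) The pseudoscalar mass bounds the cutoff of the top loop from below.
The upper limits weaken as $\sin2\beta\to0$, and we have not included higher loops or CP violation. Within these restrictions, measurements of $\kappa_V$ and $m_A$ can exclude the C2HDM at given $\tan\beta$, as they can the MSSM.

\end{document}
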